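\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Variance asymptotics for arbitrary sequences]{Barban--Davenport--Halberstam type asymptotics for arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aver}{\operatorname{Aver}}

\begin{document}

\begin{abstract}
We obtain an asymptotic formula for the variance of an arbitrary complex sequence $(a_n)_{n\le x}$ in arithmetic progressions to moduli of size $Q\ge\sqrt x$. Nothing is assumed about the sequence, and the error term $O(\sqrt x\sum|a_n|^2)$ is sharp. Earlier formulae of Hooley, Vaughan and Harper require equidistribution and regularity hypotheses.

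As an application, we determine the variance of the $y$-smooth numbers for all $2\le y\le x/2$. Using the recently announced zero-free half-plane $\Re s>7/8$, we can allow $Q\ge x^{7/8+\epsilon}$ for all such $y$, and $Q\ge x^{3/4+\epsilon}$ once $y$ exceeds a power of $\log x$. A new main term appears on these ranges.
\end{abstract}

\maketitle

\section{Introduction}
Let $x$ be large and let $\A=(a_n)_{n\le x}$ be a complex sequence. We identify sets with their indicator functions, and put $\|\A\|^2:=\sum_{n\le x}|a_n|^2$. For $z\le x$ and $h\mid q$, write
$$ \A(z;q,a):=\sum_{\substack{n\le z\\ n\equiv a \bmod q}}a_n,\qquad \Aver(\A,z;q,h):=\frac1{\phi(q/h)}\sum_{\substack{n\le z\\ (n,q)=h}}a_n . $$
The subject of this paper is the variance
$$ V(\A,x,Q):=\sum_{Q/2<q\le Q}\ \sum_{1\le a\le q}\big|\A(x;q,a)-\Aver(\A,x;q,(a,q))\big|^2 . $$
Opening the square produces a diagonal term $\frac Q2\|\A\|^2$, and the problem is to describe what remains.

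\vspace{12pt}
For the primes, upper bounds go back to Barban~\cite{barban}, Davenport and Halberstam~\cite{davhal} and Gallagher~\cite{gal1}, and asymptotics to Montgomery~\cite{mont} and Hooley~\cite{hooley1}. General sequences were taken up by Hooley (see e.g.~\cite{hooley9}), and by Vaughan~\cite{vaughan} with the exponential sum method of Goldston and Vaughan~\cite{gv}. They assume that $\A(z;q,a)$ is close to a linear function of $z$, so their sequences are dense and quite regular. La Bret\`eche and Fiorilli~\cite{bf} treat a modified variance under hypotheses of Bombieri--Vinogradov type.

Our starting point is the work of Harper~\cite{harper}, who proved two formulae for $\sqrt{2x}<Q\le x$. Both assume equidistribution to moduli up to $2x/Q$ (his Progressions Condition) and non-concentration on the multiples of large integers. His Theorem 1 also requires the dilates $(a_{hn})_n$ to be sparse in short intervals (Hereditarily Sparse), and has the diagonal as its main term. His Theorem 2 requires the dilates to resemble a constant sequence, and has two further main terms. He raises the possibility of allowing other model sequences. As an application he treats the smooth numbers, answering a question of Granville and Vaughan on a certain range.

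For sequences subject to no hypothesis, Harper and Soundararajan~\cite{hs} bounded the variance from below in terms of a minor arc integral. There is also closely related work on large sieve sums. Ramar\'e~\cite{ramare} analyses a smoothed additive large sieve sum by separating a diagonal term from major arc integrals, and Conrey, Iwaniec and Soundararajan~\cite{cis} treat sums over primitive characters.

\vspace{12pt}
We shall show that $V(\A,x,Q)$ has an asymptotic formula for every sequence, as soon as $Q/\sqrt x\to\infty$.

\subsection{Statement of results}
Define
$$ S(\alpha):=\sum_{n\le x}a_ne(n\alpha),\qquad \xi(\alpha):=\min_{1\le d\le\sqrt x}\operatorname{dist}(d\alpha,\Z),\qquad \kappa(t):=\frac{\{Qt\}-\{Qt/2\}}{t}, $$
where $e(t)=e^{2\pi it}$ and $\{\cdot\}$ is the fractional part. Thus $\kappa(t)=Q/2$ for $0<t<1/Q$, and $|\kappa(t)|\le\frac12\min\{Q,1/t\}$ for all $t>0$.

\begin{thm}\label{main}
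For every complex sequence $\A$ and every $Q\ge\sqrt x$,
$$ V(\A,x,Q)=\frac Q2\|\A\|^2-\int_0^1|S(\alpha)|^2\kappa(\xi(\alpha))\,d\alpha+V(\A,x,\sqrt x)+O\big(\sqrt x\,\|\A\|^2\big). $$
The implied constant is absolute.
\end{thm}

Up to the error term, the integral only involves $\alpha$ close to rationals with small denominator. It is always $O(Q\|\A\|^2)$. A large bias to small moduli can therefore only show itself through $V(\A,x,\sqrt x)$, which does not depend on $Q$.

The error term is attained, as we check in section~\ref{secmain}. The threshold $\sqrt x$ is also natural. The Hermitian form $V(\cdot,x,Q)$ has rank at most $Q^2$, so for $Q\le\sqrt x/2$ it vanishes on a subspace of dimension at least $3x/4-1$.

For comparison with \cite{harper}, we give a version in terms of progressions and short intervals. Put $E(r):=\max_{z\le x}\sum_{a=1}^{r}|\A(z;r,a)-\Aver(\A,z;r,(a,r))|^2$, and let $c_d(n)$ be the Ramanujan sum.

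\begin{cor}\label{progcor}
Suppose that $1\le x/Q\le R\le\sqrt x/2$. For every $\A$,
$$ V(\A,x,Q)=\frac Q2\|\A\|^2-\Phi(\A)+O\Big(\frac xR\|\A\|^2+\sum_{r\le R}\Big(\frac Rr+\log\frac{2QR}x\Big)E(r)\Big), $$
where
$$ \Phi(\A):=\sum_{d\le R}\frac1{\phi(d)}\int_{|\beta|\le R/dx}\Big|\sum_{n\le x}a_nc_d(n)e(n\beta)\Big|^2\kappa(d|\beta|)\,d\beta . $$
Moreover, for any sequence $\B=(b_n)_{n\le x}$ we have $\Phi(\A)-\Phi(\B)\ll Q(\Delta+\Delta^{1/2}\|\B\|)$, where $L:=x/2R$ and
$$ \Delta:=\log^2(2R)\sum_{h\le R}\tau(h)\int_{-\infty}^{\infty}\Big|\frac1L\sum_{t<n\le t+L}(a_{hn}-b_{hn})\Big|^2dt . $$
\end{cor}

Here $\tau$ is the divisor function, and sequences are extended by zero. The choice $\B=0$ handles sparse sequences. Indeed, bounding one factor of the square by its maximum shows that $L\Delta$ is at most the Hereditarily Sparse error term of \cite[Theorem 1]{harper}, with $x/R$ in place of $Q$. No non-concentration condition is needed. A constant $\B$ gives the main terms of \cite[Theorem 2]{harper}, and any other model is equally permissible.

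The mean square $E(r)$ also allows smaller $Q$. For a random set of density $1/2$, the Progressions Condition error in \cite{harper} has expectation $\gg x^2/\sqrt Q$, so those theorems stop at $Q\approx x^{2/3}$. In contrast $E(r)$ has expectation $O(x)$, and Corollary~\ref{progcor} reaches $Q=x^{1/2+\epsilon}$. We do not claim that our error terms are smaller for every sequence, since those of \cite{harper} contain no term $\sqrt x\|\A\|^2$.

\vspace{12pt}
Let $\Sm(y)$ be the set of integers with no prime factor exceeding $y$, and let $\Psi(x,y)$ count those up to $x$. Our next result shows that the integral in Theorem~\ref{main} can be negligible purely because of the support of $\A$.

\begin{thm}\label{supportthm}
There is an absolute constant $c>0$ with the following property. Let $y\ge2$ and $\sqrt x\le Q\le x$. Suppose that $\A$ is any complex sequence supported on integers with $\prod_{p\mid n,\,p\le y}p\ge x^{3/4}$, or that $\A=\Sm(y)$. Then
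$$ V(\A,x,Q)=V(\A,x,\sqrt x)+\frac Q2\|\A\|^2\Big(1+O\big((\sqrt x/Q)^{c/\log y}\big)\Big). $$
\end{thm}

In particular $V(\Sm(y),x,Q)\ge(\frac12-o(1))Q\Psi(x,y)$ whenever $y=x^{o(1)}$ and $x^{1/2+\epsilon}\le Q\le x$. None of the results so far uses any information about $L$-functions.

To state the full asymptotic for smooth numbers, let $\rho$ be the Dickman function. Define $\delta_tF(w):=\one_{t\le1}F(w-t)-F(w)$, and for $u\ge1$ and $0\le v\le u/2$ put
\begin{equation}\label{Pdef}
\PP(u,v):=\rho(u)^2+\sum_{k\ge1}\frac1{k!}\int_{\substack{t_1,\dots,t_k>0\\ t_1+\dots+t_k\le v}}\big(\delta_{t_1}\cdots\delta_{t_k}\rho(u)\big)^2\,\frac{dt_1\cdots dt_k}{t_1\cdots t_k}.
\end{equation}
We shall see that $\PP$ is finite and continuous, and that
\begin{equation}\label{Pclosed}
\PP(u,v)=\rho(u)^2+\int_0^v(v-t)\rho'(u-t)^2\,dt\qquad\text{if } v\le1 .
\end{equation}

\begin{thm}\label{smooththm}
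Fix $\epsilon>0$ and $5/6\le\theta<1$, and suppose that no Dirichlet $L$-function vanishes in $\Re s>\theta$. Let $2\le y\le x$ and
\begin{equation}\label{range}
x^{\epsilon}\max\Big\{\sqrt x,\ \min\Big\{\Psi(x,y),\frac{x^{2\theta}}{\Psi(x,y)}\Big\}\Big\}\le Q\le x .
\end{equation}
Put $u:=\frac{\log x}{\log y}$ and $v:=\frac{\log(x/Q)}{\log y}$. Then the following hold as $x\to\infty$.
\begin{enumerate}
\item[(i)] If $u\to\infty$, then $V(\Sm(y),x,Q)\sim\frac Q2\Psi(x,y)$.
\item[(ii)] If $u$ is bounded, then
$$ V(\Sm(y),x,Q)=\frac{Qx}2\big(\rho(u)-\PP(u,v)+o(1)\big)+\rho(u)^2V(\N,x,Q), $$
and $\rho(u)-\PP(u,v)\gg1$ provided that $u-1\gg1$.
\item[(iii)] If $u\to1$ and $y\le x/2$, then
$$ V(\Sm(y),x,Q)\sim\frac Q2\big(x-\Psi(x,y)\big)\frac{\log Q}{\log x}+V(\N,x,Q). $$
\end{enumerate}
Under the Generalised Riemann Hypothesis (GRH), \eqref{range} may be replaced by $x^{1/2+\epsilon}\le Q\le x$.
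\end{thm}

On these ranges $V(\N,x,Q)\sim x^2\int_{x/Q}^{2x/Q}\{t\}(1-\{t\})t^{-3}dt\asymp Q^2$, by \cite[Lemma 3]{harper}.

The main theorem of a recent preprint of OpenAI~\cite{openai} states that no Dirichlet $L$-function vanishes in $\Re s>7/8$ (see \cite{liu,xs} for small refinements). With this input, Theorem~\ref{smooththm} gives an asymptotic for every $2\le y\le x/2$ when $Q\ge x^{7/8+\epsilon}$, and for every $\log^{C(\epsilon)}x\le y\le x/2$ when $Q\ge x^{3/4+\epsilon}$.

Harper's Corollary 1 has explicit rates of convergence, which we do not pursue. However, it requires $y\ge\log^Cx$, and only gives an asymptotic when $Q\ge\Psi(x,y)x^{-o(1)}$, with a further restriction when $y$ is close to $x$. For bounded $u$ its main term corresponds to $v=0$ in (ii). Since $\PP(u,v)>\PP(u,0)$ when $u>1$ and $v>0$, that main term does not persist for $Q\le x^{1-\epsilon}$. For $y\ge\sqrt x$, Mastrostefano~\cite{mast} had proved lower bounds for a similar variance.

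We fall short of the range $Q\ge x^{1/2+\epsilon}$ without GRH, and there is a reason for this. At the end of section~\ref{secmain} we show that lowering the exponent $2\theta-1$ in (iii) would widen the zero-free half-plane for every non-principal $L$-function.

\section{Preliminary observations}\label{secprelim}
We abbreviate $V(\A,x,Q)$ to $V(Q)$ when no confusion can arise, and write $\sum_b^*$ for a sum over reduced residues mod $d$. Put
$$ C_d(\beta):=\sum_{n\le x}a_nc_d(n)e(n\beta)={\sum_b}^*S(b/d+\beta),\qquad H(d):={\sum_b}^*\Big|S(b/d)-\frac{C_d(0)}{\phi(d)}\Big|^2 . $$
Proposition 1 of Harper and Soundararajan~\cite{hs} is the identity
\begin{equation}\label{hsid}
q\sum_{a=1}^q\big|\A(x;q,a)-\Aver(\A,x;q,(a,q))\big|^2=\sum_{d\mid q}H(d).
\end{equation}
Since $H(d)=\sum_b^*|S(b/d)|^2-|C_d(0)|^2/\phi(d)$, it follows that
\begin{equation}\label{start}
V(Q)=\sum_{Q/2<q\le Q}\frac1q\sum_{c=1}^q|S(c/q)|^2-\sum_d\frac{|C_d(0)|^2}{\phi(d)}\sum_{\substack{Q/2<q\le Q\\ d\mid q}}\frac1q .
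\end{equation}
The large sieve gives
\begin{equation}\label{ls}
\sum_{d\le\sqrt x}\Big(H(d)+\frac{|C_d(0)|^2}{\phi(d)}\Big)\ll x\|\A\|^2 .
\end{equation}

We also use the device behind Gallagher's proof~\cite{gal1} of the large sieve. Consider intervals $J$ of length $\asymp1/x$ with bounded overlap mod 1. Suppose each carries a signed measure $\nu_J$ giving every subinterval mass $O(\delta)$. Integration by parts bounds $\int_J|S|^2d\nu_J$ by $O(\delta\int_J(x|S|^2+|SS'|))$, so Cauchy--Schwarz and Parseval give
\begin{equation}\label{sobolev}
\sum_J\Big|\int_J|S|^2d\nu_J\Big|\ll\delta x\|\A\|^2 .
\end{equation}

The large sieve is too weak for the terms $d>\sqrt x$ in \eqref{start}, and we use the following instead.

\begin{lem}\label{ramlem}
For all $D\ge1$ we have $\displaystyle\sum_{D/2<d\le D}\frac{|C_d(0)|^2}{\phi(d)}\ll(x+x^{3/4}D^{1/2})\|\A\|^2$.
\end{lem}

\begin{proof}
By duality, we must bound the operator norm of the Gram matrix of the vectors $(c_d(n)/\sqrt{\phi(d)})_{n\le x}$. Recall that $c_d(n)=\sum_{h\mid(d,n)}h\mu(d/h)$, and that $c_dc_{d'}$ has mean value $\phi(d)\one_{d=d'}$. Since $\lfloor t\rfloor=t+O(t^{3/4})$ for all $t>0$,
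$$ \sum_{n\le x}c_d(n)c_{d'}(n)=x\phi(d)\one_{d=d'}+O\Big(\sum_{h\mid d,\ h'\mid d'}hh'\Big(\frac x{[h,h']}\Big)^{3/4}\Big). $$
So the Gram matrix differs from $x$ times the identity by entries of size
$$ \ll x^{3/4}D^{-1/2}\psi(d)\psi(d')(d,d')^{3/4},\qquad\text{where }\ \psi(d):=\sqrt{d/\phi(d)}\sum_{k\mid d}k^{-1/4}. $$
The matrix $(\psi(d)\psi(d')(d,d')^{3/4})$ is dominated entrywise by $BB^{T}$, where $B_{d,g}=\psi(d)g^{3/8}\one_{g\mid d}$. It therefore suffices to show that $B^TB$ has norm $O(D)$.

The function $\psi$ is submultiplicative, has bounded mean square, and satisfies $\psi(d)\ll d^{1/80}$. Hence the $(g,g')$ entry of $B^TB$ is
$$ \ll D(gg')^{3/8}\frac{\psi([g,g'])^2}{[g,g']}\ll D\frac{(g,g')}{(gg')^{3/5}} . $$
As $\sum_{g'}(g,g')(gg')^{-3/5}g'^{-1/2}\ll\tau(g)g^{-3/5}\ll g^{-1/2}$, Schur's test with weights $g^{-1/2}$ finishes the proof.
\end{proof}

\section{Theorem \ref{main}: Counting fractions on Farey arcs}\label{secmain}
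Dissect the circle at the mediants of the Farey fractions of order $\lfloor\sqrt x\rfloor$. Neighbours $b/d$ and $b'/d'$ satisfy $\sqrt x<d+d'\le2\sqrt x$, and at their mediant $|d\alpha-b|=|d'\alpha-b'|=1/(d+d')$. In particular, every arc has length at least $1/x$. On the arc around $b/d$ we have
\begin{equation}\label{xi}
\xi(\alpha)=|d\alpha-b|<1/\sqrt x .
\end{equation}
To see the equality, let $\alpha$ lie between $b/d$ and $b'/d'$. Any integer vector $(k,l)$ with $1\le k\le\sqrt x$ equals $i(d,b)+j(d',b')$ for integers with $ij\le0$. Therefore $|k\alpha-l|=|i||d\alpha-b|+|j||d'\alpha-b'|$.

Put $m(t):=Q/2-\kappa(t)=(\lfloor Qt\rfloor-\lfloor Qt/2\rfloor)/t\ge0$. The next lemma may be viewed as a two-sided form of the count in \cite[Lemma 2]{hs}.

\begin{lem}\label{fareylem}
If $Q\ge\sqrt x$, and $J$ is any subinterval of the arc around $b/d$, then
$$ \sum_{Q/2<q\le Q}\frac{\#\{c\in\Z:c/q\in J\}}q=\frac{\log2}d\one_{b/d\in J}+\int_Jm(\xi(\alpha))\,d\alpha+O(x^{-1/2}). $$
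\end{lem}

\begin{proof}
Put $k=cd-bq$ and $J'=dJ-b$. We are counting, with weight $1/q$, the pairs $(k,q)$ with $bq\equiv-k\bmod d$ and $k/q\in J'$. By \eqref{xi}, only $|k|\le Q/\sqrt x$ can occur. For each $k$, the variable $q$ runs over one residue class mod $d$ in a subinterval of $(Q/2,Q]$. So this $k$ contributes
$$ \frac1d\int_{Q/2}^Q\one_{k/q\in J'}\frac{dq}q+O\Big(\frac1Q\Big). $$
The errors add up to $O(x^{-1/2})$, and $k=0$ gives the first main term. For $k\ne0$ we substitute $t=k/q$ and sum over $k$, obtaining
$$ \frac1d\int_{J'}\#\{k:Q/2<k/t\le Q\}\frac{dt}{|t|}=\frac1d\int_{J'}m(|t|)\,dt=\int_Jm(\xi(\alpha))\,d\alpha . \qedhere $$
\end{proof}

Now cut each arc into intervals of length between $1/x$ and $2/x$. By Lemma~\ref{fareylem} and \eqref{sobolev}, the first term in \eqref{start} is
$$ \sum_{d\le\sqrt x}\frac{\log2}d{\sum_b}^*|S(b/d)|^2+\int_0^1|S(\alpha)|^2m(\xi(\alpha))\,d\alpha+O(\sqrt x\|\A\|^2). $$
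In the second term, the sum over $q$ is $(\log2)/d+O(1/Q)$, and is also $O(1/d)$. For $d\le\sqrt x$ we use the former estimate with \eqref{ls}. For $d>\sqrt x$ we use the latter with Lemma~\ref{ramlem}, noting that the sum of $x/D+x^{3/4}D^{-1/2}$ over dyadic $D\ge\sqrt x$ is $O(\sqrt x)$. We find that
\begin{equation}\label{key}
V(Q)=\log2\sum_{d\le\sqrt x}\frac{H(d)}d+\int_0^1|S(\alpha)|^2m(\xi(\alpha))\,d\alpha+O(\sqrt x\|\A\|^2).
\end{equation}
When $Q=\sqrt x$ the integral vanishes, by \eqref{xi}, so
\begin{equation}\label{root}
V(\sqrt x)=\log2\sum_{d\le\sqrt x}\frac{H(d)}d+O(\sqrt x\|\A\|^2).
\end{equation}
Subtracting, and using Parseval's identity, proves Theorem~\ref{main}. \qed

\vspace{12pt}
We record two consequences for later use. Firstly, $U(\A):=V(\A,x,Q)-V(\A,x,\sqrt x)$ is a Hermitian form satisfying $U(\A)\ll Q\|\A\|^2$. Hence
\begin{equation}\label{stable}
U(\A)-U(\B)\ll Q\|\A-\B\|(\|\A\|+\|\B\|).
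\end{equation}
Secondly, for $1\le R\le\sqrt x/2$ let $\M(R)$ be the union of the major arcs $|\alpha-b/d|\le R/dx$, with $d\le R$ and $(b,d)=1$. Each lies inside the corresponding Farey arc. Then
\begin{equation}\label{major}
U(\A)=\frac Q2\|\A\|^2-\sum_{d\le R}{\sum_b}^*\int_{|\beta|\le R/dx}|S(b/d+\beta)|^2\kappa(d|\beta|)\,d\beta+O\Big(\frac xR\|\A\|^2\Big).
\end{equation}
Indeed, $\kappa(\xi(\alpha))\ll x/R$ wherever $\xi(\alpha)>R/x$. The other points outside $\M(R)$ form the intervals $|\alpha-b/d|\le R/dx<1/x$ with $R<d\le\sqrt x$. To these we apply \eqref{sobolev} with $\delta=1/R$, which is permissible because
\begin{equation}\label{kint}
\int_0^t\kappa(w)\,dw=\int_{Qt/2}^{Qt}\{w\}\frac{dw}w\ll1 .
\end{equation}

\vspace{12pt}
We can now justify two remarks from the Introduction. If $a_n=\one_{n=1}$, then $V(Q)=Q/2+O(1)$ for all $Q$. By \eqref{kint}, the integral in Theorem~\ref{main} is $\sim\log2\sum_{d\le\sqrt x}\phi(d)/d$ as $Q/\sqrt x\to\infty$. The error in the theorem is then $\sim(6\pi^{-2}\log2-1/2)\sqrt x$, and this constant is non-zero.

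Next, suppose that $V(\Sm(x/2),x,x^{2\vartheta-1})\ll x^{2\vartheta}$ for all large $x$, where $\vartheta\ge3/4$. Since $m\ge0$, \eqref{key} gives $H(d)\ll_dx^{2\vartheta}$. For primitive $\chi$ mod $d>1$, Gauss sums show that $|\sum a_n\chi(n)|^2\le H(d)$. Thus $\sum_{x/2<p\le x}\chi(p)\ll_\chi x^{\vartheta}$, and $L(s,\chi)\ne0$ for $\Re s>\vartheta$.

\section{Corollary \ref{progcor}: Comparing with a model sequence}
Write $T_b(\beta):=S(b/d+\beta)-C_d(\beta)/\phi(d)$, so that
\begin{equation}\label{pyth}
{\sum_b}^*|S(b/d+\beta)|^2=\frac{|C_d(\beta)|^2}{\phi(d)}+{\sum_b}^*|T_b(\beta)|^2 .
\end{equation}
When this is inserted in \eqref{major}, the first term produces $\Phi(\A)$. For the second, put $E_b(z):=\sum_{n\le z}a_n(e(nb/d)-c_d(n)/\phi(d))$. Applying \eqref{hsid} to $(a_n)_{n\le z}$ shows that $\sum_b^*|E_b(z)|^2\le dE(d)$. Also
$$ T_b(\beta)=E_b(x)e(\beta x)-2\pi i\beta\int_0^xE_b(z)e(\beta z)\,dz . $$
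On $|\beta|\le R/dx$ we have $\int|\kappa(d|\beta|)|d\beta\ll d^{-1}\log(2QR/x)$ and $\beta^2|\kappa(d|\beta|)|\le R/d^2x$. Plancherel's theorem then gives
$$ {\sum_b}^*\int_{|\beta|\le R/dx}|T_b(\beta)|^2|\kappa(d|\beta|)|\,d\beta\ll\Big(\log\frac{2QR}x+\frac Rd\Big)E(d). $$
Moreover $V(\sqrt x)\ll\sum_{d\le R}E(d)+(x/R)\|\A\|^2$, by \eqref{root} and \eqref{ls}. This proves the first assertion.

For the second, define a seminorm by $N(\A)^2:=\sum_{d\le R}\phi(d)^{-1}\int_{|\beta|\le R/dx}|C_d(\beta)|^2d\beta$. By \eqref{pyth} we have $N(\B)\le\|\B\|$, so
$$ \Phi(\A)-\Phi(\B)\ll QN(\A-\B)\big(N(\A-\B)+\|\B\|\big). $$
It remains to prove that $N(\A-\B)^2\ll\Delta$, and for this we may take $\B=0$. Since $\sum_{k\mid d}\mu^2(k)(\phi(k)/k)^2\ll\tau(d)\phi(d)/d$, Cauchy--Schwarz gives
$$ \frac{|C_d(\beta)|^2}{\phi(d)}\ll\frac{\tau(d)}d\sum_{hk=d}\frac{k^2h^2}{\phi(k)^2}\Big|\sum_na_{hn}e(hn\beta)\Big|^2 . $$
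We integrate over $|h\beta|\le1/2L$ and use $\sum_{k\le R}\tau(k)k/\phi(k)^2\ll\log^2(2R)$, obtaining
$$ N(\A)^2\ll\log^2(2R)\sum_{h\le R}\tau(h)\int_{|\gamma|\le1/2L}\Big|\sum_na_{hn}e(n\gamma)\Big|^2d\gamma . $$
By Gallagher's lemma~\cite[Lemma 1]{gal2}, the integral is $\ll\int|L^{-1}\sum_{t<n\le t+L}a_{hn}|^2dt$. \qed

\section{Theorem \ref{supportthm}: Sequences with many small prime factors}
We shall show that a function whose Fourier transform lives on the major arcs cannot concentrate where $\ell(n):=\sum_{p\mid n,\,p\le y}\log p$ is large. Let $\mathcal H(R)$ be the space of square-summable $g:\Z\to\mathbb C$ for which $\widehat g(\alpha)=\sum g(n)e(n\alpha)$ vanishes outside $\M(R)$.

\begin{lem}\label{uncert}
Suppose that $R\ge1$, $Ry\le\sqrt x/2$ and $g\in\mathcal H(R)$. Then $\ell g\in\mathcal H(Ry)$, and
$$ \sum_n\ell(n)|g(n)|^2\le\bigg(\sqrt{\log R}+\Big(\sum_{p\le y}\frac{\log p}p\Big)^{1/2}\bigg)^2\|g\|^2 . $$
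\end{lem}

\begin{proof}
The transform of $\one_{p\mid n}g$ is $p^{-1}\sum_{j\bmod p}\widehat g(\alpha+j/p)$. For $p\le y$, translation by $j/p$ carries an arc of $\M(R)$ into an arc of $\M(Ry)$. This gives the first claim.

Write $g=g_p+g_p'$, where $\widehat{g_p}$ is the restriction of $\widehat g$ to the arcs with $p\mid d$. The fractions $b/d+j/p$ with $p\nmid d$ are all distinct mod 1, so the $p$ translates of $\widehat{g_p'}$ have disjoint supports. Hence $\|\one_{p\mid n}g_p'\|^2=\|g_p'\|^2/p$, and
$$ \|\one_{p\mid n}g\|\le\|g_p\|+p^{-1/2}\|g\| . $$
Since $\sum_{p\mid d}\log p\le\log R$ on every arc, we have $\sum_p\|g_p\|^2\log p\le\|g\|^2\log R$. The second claim now follows from Minkowski's inequality in $p$, with weights $\log p$.
\end{proof}

Suppose that $\A$ satisfies the support condition, and let $k:=\lfloor\log(Q/\sqrt x)/(2\log y)\rfloor$. If $k<50$, the theorem only asserts that $U(\A)\ll Q\|\A\|^2$, which we know. Otherwise $y\le x^{1/200}$, and we take $R=\sqrt x/(2y^{k+1})\ge1$, so that $x/R\ll2^{-k}Q$.

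Lemma~\ref{uncert} now applies on $\mathcal H(Ry^k)$, with a constant at most $(\sqrt{1/2}+1/10)^2\log x<\frac23\log x$. For $g\in\mathcal H(Ry^{k-1})$, Cauchy--Schwarz therefore yields
$$ \|\ell g\|^2\le\Big(\sum_n\ell|g|^2\Big)^{1/2}\Big(\sum_n\ell|\ell g|^2\Big)^{1/2}\le\tfrac23(\log x)\|g\|\,\|\ell g\| . $$
By induction, $\|\ell^kg\|\le(\frac23\log x)^k\|g\|$ for $g\in\mathcal H(R)$. Choose $g$ with $\widehat g=S\one_{\M(R)}$. Since $\ell(n)\ge\frac34\log x$ on the support of $\A$,
$$ \|g\|^2=\sum_na_n\overline{g(n)}\le\|\A\|(\tfrac34\log x)^{-k}\|\ell^kg\|\le(8/9)^k\|\A\|\,\|g\| . $$
Thus $\int_{\M(R)}|S|^2\le(8/9)^{2k}\|\A\|^2$, and the result follows from \eqref{major}.

\vspace{12pt}
It remains to treat $\A=\Sm(y)$. Recall that $\Psi(x,\log^Kx)=x^{1-1/K+o(1)}$ for fixed $K>1$ (see \cite[Corollary 7.9]{mv}). Opening the square and using the divisor bound gives, for all $1\le Q\le x$,
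\begin{equation}\label{trivial}
V(\Sm(y),x,Q)=\tfrac Q2\Psi(x,y)+O\big(x^{o(1)}\Psi(x,y)^2\big).
\end{equation}
If $y<\log^{3/2}x$ the error here is $O(\sqrt x\,\Psi(x,y))$, which suffices.

If $y\ge\log^{3/2}x$, then $\Psi(x^{1/4},y)\ge x^{1/12+o(1)}$. The divisor bound also gives $\Psi(x^{3/4},y)\Psi(x^{1/4},y)\le x^{o(1)}\Psi(x,y)$. At most $x^{o(1)}$ integers $n\le x$ have a given set of prime factors. So at most $x^{o(1)}\Psi(x^{3/4},y)\le x^{-1/12+o(1)}\Psi(x,y)$ smooth numbers violate the support condition, and by \eqref{stable} we may discard them. \qed

\section{Theorem \ref{smooththm}: The variance of the smooth numbers}
Put $\lambda:=2\theta$, except that under GRH we put $\theta:=1/2$ and $\lambda:=3/2$. Let $\eta>0$ be small and fixed, and write $F\lesssim G$ for $F\ll_\eta x^{O(\eta)}G$. All moduli and heights $|t|$ will be at most a fixed power of $x$. Define
$$ F_X(\chi,t):=\sum_{n\le X,\ n\in\Sm(y)}\chi(n)n^{-it},\qquad 1\le X\le x . $$
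Our first lemma follows Littlewood's classical treatment of $L$-functions in a zero-free half-plane.

\begin{lem}\label{pointwise}
If $\chi$ is non-principal, then $F_X(\chi,t)\lesssim X^\theta$. The same holds if the prime factors of $n$ are restricted to any subinterval of $[2,y]$. For the character mod $1$,
$$ F_X(1,t)\ll X(\log x)^{O(1)}(1+|t|)^{-3/4}+x^{O(\eta)}X^\theta . $$
\end{lem}

\begin{proof}
Let $\chi$ have modulus $r$, and put $s=\sigma+it$ and $\mathcal L=\log(r(|t|+10))$. The partial fraction expansion gives $-(L'/L)(s,\chi)=\one_{r=1}/(s-1)+O(\mathcal L)$ for $\sigma\ge\theta+\eta$. Perron's formula then shows, for $z\ge2$, that
\begin{equation}\label{primes}
\sum_{p\le z}\chi(p)p^{-it}\log p=\one_{r=1}\frac{z^{1-it}}{1-it}+O(z^{\theta+2\eta}\mathcal L).
\end{equation}
We use this for primes above $z_0=\mathcal L^{1/(1-\theta-2\eta)}$, and estimate the others trivially. For $\sigma\ge\theta+3\eta$ and any interval $I\subseteq[2,y]$, we obtain
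$$ \log\prod_{p\in I}(1-\chi(p)p^{-s})^{-1}=\one_{r=1}\int_{I\cap[z_0,\infty)}\frac{dz}{z^s\log z}+O(\mathcal L^{1-\eta}). $$
For non-principal $\chi$ the product is thus $\lesssim1$, and Perron's formula gives the claim.

For $r=1$ we may assume that $y\le X$. We move the Perron contour to the curve $\sigma=\max\{\theta+3\eta,\,1-\log(2+|t|)/\log X\}$. On and to the right of this curve $y^{1-\sigma}\le2+|t|$, so the integral above is $O(\log\log x)$ (integrate by parts if $|t|>2$). Hence
$$ F_X(1,t_0)\ll x^{O(\eta)}+(\log x)^{O(1)}\int_{|t-t_0|\le x^2}(2+|t|)^{\eta}\Big(X^{\theta+3\eta}+\frac X{2+|t|}\Big)\frac{dt}{1+|t-t_0|}, $$
which is acceptable.
\end{proof}

\begin{lem}\label{meansq}
If $1\le D\le\sqrt X$, then
$$ \sum_{r\le D}\ \sum_{\chi\ne\chi_0\bmod r}\Big(|F_X(\chi,0)|^2+\int_{-x}^x|F_X(\chi,t)|^2\frac{dt}{1+|t|}\Big)\lesssim DX^\lambda . $$
\end{lem}

\begin{proof}
Under GRH this is immediate from Lemma~\ref{pointwise}, so let $\theta\ge5/6$. Each character in the sum is $\chi_1(n)\one_{(n,j)=1}$ for some $j\le D$, with $\chi_1$ primitive of conductor in $(1,D/j]$. Since $\sum_jD/j\lesssim D$, it suffices to fix $j$ and prove the bound for the family where $\chi_1$ has conductor in $(1,D]$.

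For a Dirichlet polynomial $F$, write $\mathcal M(F)$ for the sum over this family of $\int_{|t|\le x^A}|F(\chi,t)|^2dt/(1+|t|)$, where $A$ is a large constant. Perron's formula expresses a size condition on a product of variables as an integral against a kernel $\ll(\log x)/(1+|t|)$. By Cauchy--Schwarz, we may therefore remove such a condition at the cost of powers of $\log x$ and an increase in $A$. The same step bounds the values at $t=0$ in terms of $\mathcal M$.

Put $w=\min\{y,x^\eta\}$. The Dirichlet series of $\Sm(y)$ is that of $\Sm(w)$ multiplied by $\exp(\sum_{w<p\le y}\sum_{i\ge1}p^{-is}/i)$, where here $i$ is an integer index. We expand the exponential and split dyadically. It is then enough to bound $\mathcal M(ZP_1\cdots P_k)$, where $k\le1/\eta$, the factor $Z$ is a dyadic sum over $\Sm(w)$, each $P_i$ is a dyadic piece of the sum over prime powers, and the product of the lengths is at most $X$.

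Call a polynomial $F$ of length $M$ \emph{good} if $\mathcal M(F)\lesssim DM^{2\theta}$. Each factor of length $M$ is pointwise $\lesssim M^\theta$, by Lemma~\ref{pointwise} and \eqref{primes}. So it suffices to find one good subproduct. Put
$$ M_1=D^{1/(2\theta-1)}\le X,\qquad M_2=D^{1/(2-2\theta)}\ge\max\{M_1^2,D^3\}. $$
The multiplicative large sieve gives $\mathcal M(F)\lesssim(D^2+M)M$. This settles the case of total length at most $M_1$, and shows that any subproduct with length in $[M_1,M_2]$ is good. In the remaining case such a subproduct exists, because $M_1^2\le M_2$, unless a single factor has length $M>M_2$. We show that such a factor is good.

If it is $Z$, we use the familiar factorisation of smooth numbers (as in \cite{harperbv}). Multiplying the prime factors of $n$ in increasing order, we can write $n=n_1n_2$ uniquely with $n_1/p\le D^2<n_1$, where $p$ is the largest prime factor of $n_1$ and all prime factors of $n_2$ lie in $[p,w]$. Fix $p\le x^\eta$ and separate the variables. The large sieve in $n_1$ and Lemma~\ref{pointwise} in $n_2$ give $\mathcal M(Z)\lesssim D^4(M/D^2)^{2\theta}\le DM^{2\theta}$.

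If it is some $P_i$, the explicit formula gives
$$ P_i(\chi,t)\lesssim M^{1/2}+\sum_{\varrho}\frac{M^{\Re\varrho}}{1+|\Im\varrho-t|}, $$
summed over zeros of $L(s,\chi_1)$ with $\Re\varrho\ge1/2$ and $|\Im\varrho-t|\le x$. By Cauchy--Schwarz,
$$ \mathcal M(P_i)\lesssim D^2M+\sum_{\chi_1}\ \sum_{\substack{\Re\varrho\ge1/2\\ |\Im\varrho|\le2x^A}}\frac{M^{2\Re\varrho}}{1+|\Im\varrho|}. $$
By \cite[Theorem 12.2]{topics}, our family has $\ll(D^2T)^{\min\{1,3(1-\sigma)\}}\log^{14}(DT)$ zeros with $\Re\varrho\ge\sigma\ge1/2$ and $|\Im\varrho|\le T$, for $T\ge2$. Since $D^6\le M_2^2$ and $M>M_2$, the double sum is $\lesssim\max_{\sigma\le\theta}M^{2\sigma}M_2^{2-2\sigma}=DM^{2\theta}$. Also $D^2M\le DM^{2\theta}$, so $P_i$ is good.
\end{proof}

To apply this, we sort $n$ according to $h=(n,d)$ and expand in characters mod $r=d/h$. The principal characters contribute exactly $C_d(\beta)/\phi(d)$ to $S(b/d+\beta)$. Gauss sums mod $r$ have size at most $\sqrt r$, so Cauchy--Schwarz in $h$ and orthogonality give, for any sequence,
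\begin{equation}\label{chars}
{\sum_b}^*|T_b(\beta)|^2\lesssim\sum_{hr=d}h\sum_{\chi\ne\chi_0\bmod r}\Big|\sum_na_{hn}\chi(n)e(hn\beta)\Big|^2 .
\end{equation}
Taking $\beta=0$, we deduce from \eqref{root} and Lemma~\ref{meansq} that
\begin{equation}\label{rootbound}
V(\Sm(y),x,\sqrt x)\lesssim\sqrt x\,\Psi(x,y)+\sum_{hr\le\sqrt x}\frac1r\sum_{\chi\ne\chi_0\bmod r}|F_{x/h}(\chi,0)|^2\lesssim x^\lambda .
\end{equation}

\subsection{The range $u\to\infty$}
Here the relative error in Theorem~\ref{supportthm} is $O(e^{-c\epsilon u})$. So we only need $V(\Sm(y),x,\sqrt x)=o(Q\Psi(x,y))$. On the range \eqref{range}, this follows from \eqref{trivial} and \eqref{rootbound}.

Under GRH, the same two bounds cover all $Q\ge x^{1/2+\epsilon}$ unless $y=\log^Kx$ with $2\le K\ll_\epsilon1$. In that case we factorise every $n>D^2$ as we did for $Z$ above, and apply the large sieve directly to the $n\le D^2$. The variable $n_1$ takes at most $\Psi(D^2y,y)\lesssim D^{2-2/K}$ values, by Rankin's trick. This replaces the bound in Lemma~\ref{meansq} by $XD^{2-2/K}$, and the bound in \eqref{rootbound} by $x^{3/2-1/K}\lesssim\sqrt x\,\Psi(x,y)$. Part (i) follows.

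\subsection{A reduction for bounded $u$}
Now $\Psi(x,y)\asymp x$ and $Q\gg x^{\lambda-1+\epsilon}$, so by \eqref{rootbound} we may work with $U$ in place of $V$. Fix a smooth function $0\le W\le1$, compactly supported in $(0,1)$. Let $a_n$ be either $W(n/x)\one_{n\in\Sm(y)}$ or $W(n/x)\one_{n\notin\Sm(y)}$. Put $N=x/Q$ and $T=\log^Cx$, with $C$ a large constant. We claim that
\begin{equation}\label{reduced}
U(\A)=\frac Q2\|\A\|^2-\sum_{d\le NT}\frac1{\phi(d)}\int_{|\beta|\le T/x}|C_d(\beta)|^2\kappa(d|\beta|)\,d\beta+O\Big(\frac{Qx}{\log^2x}\Big).
\end{equation}

We start from \eqref{major} and \eqref{pyth} with $R=x^{2-\lambda-\epsilon/2}\ge NT^2$, and bound the unwanted terms. It is enough to do so for the first choice of $a_n$. The second is a difference of two such sequences, one of them with $y=x$.

With $X=x/h$, Mellin inversion gives
$$ \sum_{n\in\Sm(y)}\chi(n)W(hn/x)e(hn\beta)=\frac1{2\pi}\int F_X(\chi,t)\int_0^1W(w)e(\beta xw)(Xw)^{it}\frac{dw}w\,dt . $$
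The inner integral is $O_A((1+|t|+|\beta x|)^{-A})$ unless $|t|\asymp|\beta x|$. We truncate the $t$-integral accordingly, and apply Plancherel's theorem in $\beta$ and then in $\log w$. Up to a negligible error, the square integral of the left hand side over $|\beta|\le R/dx$ is then
$$ \ll\frac1x\int_{|t|\le x^\eta R/d}|F_X(\chi,t)|^2dt . $$
If we only integrate over $|\beta|\ge T/x$, we may also impose $|t|\ge\sqrt T$, at the cost of $O(X^2/xT)$.

By \eqref{chars} and Lemma~\ref{meansq}, the total square integral of the $T_b$ is therefore $\lesssim\sum_h\frac hx\cdot\frac Rh(\frac xh)^\lambda\ll x^{1-\epsilon/2}$. By Lemma~\ref{pointwise}, the integrals of $|C_d(\beta)|^2/\phi(d)$ over $T/x<|\beta|\le R/dx$ add up to
$$ \ll\sum_{d\le R}\frac{\tau(d)}{\phi(d)}\sum_{h\mid d}\frac{h^2}x\Big(\frac{x^2(\log x)^{O(1)}}{h^2T^{1/4}}+x^{O(\eta)}\frac Rd\Big(\frac xh\Big)^{2\theta}\Big)\ll\frac x{\log^2x}. $$
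Both of these are multiplied by $|\kappa|\le Q$. Finally $C_d(\beta)\ll x\tau(d)$ and $\int|\kappa(d|\beta|)|d\beta\ll(\log x)/d$, so the terms $d>NT$ contribute $\ll Qx(\log x)^4/T$. This proves \eqref{reduced}.

In each remaining case we shall find local densities $f_d$ such that
\begin{equation}\label{density}
C_d(\beta)=\int W(X/x)f_d(X)e(\beta X)\,dX+O_A\Big(\frac{x\tau(d)}{\log^Ax}\Big)\qquad(d\le\sqrt x,\ |\beta|\le T/x).
\end{equation}
Note that $\kappa=Q/2$ in \eqref{reduced} whenever $d\le N/T$.

\subsection{The range $u\ll1$}
Take $a_n=W(n/x)\one_{n\in\Sm(y)}$. We use the Euler product method familiar from the Selberg sieve. Put
$$ s=1+\frac z{\log y},\quad z=1+i\omega,\quad \zeta(s,y)=\prod_{p\le y}(1-p^{-s})^{-1},\quad G_d(s)=\sum_{\substack{h\mid d\\ h\in\Sm(y)}}\mu(d/h)h^{1-s}. $$
Write $d=d_1d_2$, where $d_1$ is the $y$-smooth part of $d$. Then $C_d=\mu(d_2)C_{d_1}$ and $G_d=\mu(d_2)G_{d_1}$. The sequence $(\one_{n\in\Sm(y)}-1)c_{d_1}(n)$ has Dirichlet series $(\zeta(s,y)-\zeta(s))G_{d_1}(s)$. We apply Mellin inversion to it, and Poisson summation to $c_{d_1}(n)$. This gives \eqref{density} with
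\begin{equation}\label{fd}
f_d(X)=G_d(1)+\frac1{2\pi\log y}\int_{|\omega|\le T^2\log y}(\zeta(s,y)-\zeta(s))G_d(s)X^{s-1}d\omega .
\end{equation}

We measure functions of $d$ in the norm $(\sum_{d\le\sqrt x}|\cdot|^2/\phi(d))^{1/2}$. Since $\sum_{d_2\le x}1/\phi(d_2)\ll1$, for upper bounds we may sum over $d\in\Sm(y)$ instead. For two points $s,s'$ on our line,
\begin{align}
\sum_{d\in\Sm(y)}\frac{G_d(s)\overline{G_d(s')}}{\phi(d)}&=\prod_{p\le y}\Big(1+\frac{(p^{1-s}-1)(p^{1-\overline{s'}}-1)}p+O\Big(\frac1{p^2}\Big)\Big)\nonumber\\
&\ll\frac{|\zeta(s+\overline{s'}-1,y)|\log y}{|\zeta(s,y)\zeta(s',y)|}.\label{gram}
\end{align}
Let $I(z):=\int_1^\infty e^{-zw}dw/w\ll1/|z|$. For $1\le\Re z\le2$ and $|\Im s|\le2T^2$, the prime number theorem gives $\zeta(s,y)=\zeta(s)\exp(-I(z)+O(e^{-c\sqrt{\log y}}))$. In particular
$$ \zeta(s,y)-\zeta(s)\ll\frac{|\zeta(s,y)|}{|z|},\qquad\zeta(s+\overline{s'}-1,y)\ll\frac{\log y}{1+|\omega-\omega'|}+\log T . $$
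Let $K$ be large and fixed. By \eqref{gram}, any part of \eqref{fd} with $|\omega|>K$ has squared norm
\begin{equation}\label{tail}
\ll\iint_{|\omega|,|\omega'|>K}\frac{d\omega\,d\omega'}{|\omega\omega'|(1+|\omega-\omega'|)}+\frac{(\log\log x)^3}{\log y}\ll K^{-2/3}+o(1).
\end{equation}
For $|\omega|\le K$ and $X\asymp x$, we have $\zeta(s)\sim(\log y)/z$ and $X^{s-1}\sim e^{uz}$, while $G_d(s)$ has norm $O_K(1)$. So, up to an error of norm $O(K^{-1/3})+o(1)$, we may replace $f_d(X)$ by
$$ g_K(d):=\sum_{\substack{h\mid d\\ h\in\Sm(y)}}\mu(d/h)\rho_K\Big(u-\frac{\log h}{\log y}\Big),\qquad\rho_K(w):=1+\frac1{2\pi}\int_{-K}^K\frac{e^{-I(z)}-1}ze^{wz}d\omega . $$
The Laplace transform of $\rho$ is $e^{-I(z)}/z$ (see \cite[Chapter III.5]{ten}). Hence $\rho_K\to\rho$ locally uniformly on $(0,\infty)$, and $\rho_K'\to\rho'$ locally in $L^2$.

Let $\PP_K$ be defined by \eqref{Pdef} with $\rho_K$ in place of $\rho$. We have $g_K(d)\ll_K\prod_{p\mid d_1}\min\{2,2K\log p/\log y\}$. The analogous bound holds for the integrands in $\PP_K$, which is therefore continuous. It also follows that the $d$ with a prime factor below $y^{\gamma}$ contribute $O_K(\gamma^2)+o(1)$ to $\sum g_K(d)^2/\phi(d)$, for any fixed $\gamma>0$. The remaining $d$ have boundedly many prime factors, and those that are not squarefree contribute $o(1)$. For $d=p_1\cdots p_k$ squarefree, $g_K(d)=\delta_{t_1}\cdots\delta_{t_k}\rho_K(u)$ with $t_i=\log p_i/\log y$. Applying Mertens' theorem and letting $\gamma\to0$, we get
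\begin{equation}\label{riemann}
\sum_{d\le y^w}\frac{g_K(d)^2}{\phi(d)}=\PP_K(u,w)+o(1),\qquad\text{uniformly for }0\le w\le u/2 .
\end{equation}
The same computation applies to $\rho_K-\rho_{K'}$ for $K'>K$, where \eqref{tail} bounds the result by $O(K^{-2/3})$. Letting $K'\to\infty$ and using Fatou's lemma shows that $\PP^{1/2}=\PP_K^{1/2}+O(K^{-1/3})$. So $\PP$ is finite and continuous.

We now insert \eqref{density} into \eqref{reduced}, and use Plancherel's theorem to replace $f_d(X)$ by $g_K(d)$. By \eqref{riemann}, the terms with $d\ge2$ and $N/T<d\le NT$ contribute $o(Qx)$. Letting $K\to\infty$, we obtain
$$ U(\A)=\frac{Qx}2\big(\rho(u)-\PP(u,v)+\rho(u)^2\big)\int_0^1W^2-\rho(u)^2\mathcal J+o(Qx), $$
where $\mathcal J$ comes from $d=1$ and does not depend on $y$. The case $y=x$, where $\rho=\PP=1$, shows that $\frac{Qx}2\int W^2-\mathcal J$ equals $U((W(n/x))_n)+o(Qx)$. Finally we let $W$ approach $\one_{(0,1)}$, using \eqref{stable}. This proves the formula in (ii).

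For fixed $w<u/2$, the arcs $|\alpha-b/d|\le T/x$ with $d\le y^w$ are disjoint. So \eqref{pyth}, \eqref{density}, \eqref{riemann} and Parseval's identity give $\PP(u,w)\le\rho(u)$. Keeping only the term $k=1$ in $\PP(u,u/2)-\PP(u,v)$, we deduce that
$$ \rho(u)-\PP(u,v)\ge\int_v^{u/2}(\delta_t\rho(u))^2\frac{dt}t . $$
This is $\gg1$ when $u-1\gg1$, because $v\le(1/2-\epsilon)u$. Part (ii) is proved.

To check \eqref{Pclosed}, note that for $v\le1$ both sides are quadratic forms in the function $t\mapsto\rho(u-t)$, and the factor $\one_{t\le1}$ in $\delta_t$ may be dropped. Evaluate the resulting bilinear forms on $e^{at}$ and $e^{bt}$. Their Laplace transforms in $v$ are the two sides of the identity
$$ \frac1z\exp\Big(\int_0^\infty(e^{at}-1)(e^{bt}-1)e^{-zt}\frac{dt}t\Big)=\frac1z+\frac{ab}{z^2(z-a-b)} . $$
So \eqref{Pclosed} holds for $\rho_K$, which is a superposition of exponentials, and we may let $K\to\infty$.

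\subsection{The range $u\to1$}
Put $M=x/y=x^{o(1)}$. The set $\mathcal C$ of non-smooth $n\le x$ consists of the products $np$ with $p>y$ and $n\le x/p$. It has $Y\asymp x\log(2M)/\log x$ elements, so $x/\log x\ll Y=o(x)$. Take $a_n=W(n/x)\one_{n\in\mathcal C}$. The prime number theorem gives \eqref{density} with
$$ f_d(X)=\sum_{n<X/y}\frac{c_d(n)}{n\log(X/n)} . $$
We claim that, uniformly for $X\asymp x$ and $1\le D\le x$,
\begin{equation}\label{primelike}
\sum_{d\le D}\frac{f_d(X)^2}{\phi(d)}=f_1(X)\frac{\log D}{\log x}+o\Big(\frac Yx\Big).
\end{equation}
The left hand side increases with $D$, and $f_1(X)\ll Y/x$. So we may assume that $D$ exceeds a small fixed power of $x$.

For $n,n'\le M$, write $\sum_dc_d(n)c_d(n')/(\phi(d)d^s)=\zeta(1+s)B(s)$. The Euler product $B=\prod_pB_p$ is holomorphic and $\ll M^{O(1)}$ on $\Re s\ge-1/4$. By Perron's formula,
$$ \sum_{d\le D}\frac{c_d(n)c_d(n')}{\phi(d)}=B(0)(\log D+O(1))+B'(0)+O(M^{O(1)}D^{-c}). $$
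If $p^a$ exactly divides both $n$ and $n'$, then $B_p(0)=p^a$. If the two exponents differ, and the smaller is $a$, then
$$ B_p(s)=(1-p^{-1-s})\sum_{j=0}^a\phi(p^j)\big(p^{-js}-p^{-(a+1)s}\big), $$
so $B_p(0)=0$ and $B_p'(0)\ll p^a\log p$. The main terms above are therefore $n(\log D+O(\log2n))$ if $n=n'$. They are $O(\min\{n,n'\}\log p)$ if $n/n'$ is a non-trivial integer power of a prime $p$, and they vanish otherwise. Summing over $n$ and $n'$ gives \eqref{primelike}, since $\log^2(2M)/\log^2x=o(Y/x)$.

The function $W(X/x)f_d(X)$ has total variation $O(\tau(d))$, so its Fourier transform has square integral $O(\tau(d)^2x/T)$ over $|\beta|>T/x$. Also $\int W(X/x)^2f_1(X)dX=\|\A\|^2+o(Y)$. Thus \eqref{reduced}, \eqref{primelike} and Plancherel's theorem give
$$ U(\A)=\frac Q2\|\A\|^2\Big(1-\frac{\log N}{\log x}\Big)+o(QY). $$
Only $O(\delta Y)$ elements of $\mathcal C$ lie within $\delta x$ of $0$ or $x$, for fixed $\delta>0$, so \eqref{stable} lets us remove $W$. We conclude that $V(\mathcal C,x,Q)\sim\frac12QY\log Q/\log x$.

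It remains to show that $V(\Sm(y),x,Q)\sim V(\mathcal C,x,Q)+V(\N,x,Q)$. Since $V^{1/2}$ is a seminorm and $V(\N,x,Q)\asymp Q^2$, this is clear if $Q/Y$ tends to $0$ or $\infty$. So suppose that $Q\asymp Y$. By Theorem~\ref{main} and \eqref{rootbound}, the difference between the two sides is
$$ -2\Re\int_{-1/2}^{1/2}S_{\N}(\alpha)\overline{S_{\mathcal C}(\alpha)}\,m(\xi(\alpha))\,d\alpha+o(Q^2), $$
where $S_\N$ and $S_{\mathcal C}$ are the exponential sums of the two sets. Here $S_\N(\alpha)\ll1/|\alpha|$ and $m\ll Q$, and the integrand vanishes for $|\alpha|<1/Q$. By Cauchy--Schwarz, the range $|\alpha|>(\log x)/Q$ contributes $\ll Q\sqrt{QY/\log x}=o(Q^2)$. On the remaining range the prime number theorem gives $S_{\mathcal C}(\alpha)\ll Y/(x|\alpha|)$, because $f_1$ has total variation $O(Y/x)$. That range contributes $\ll Q^2Y/x=o(Q^2)$. This proves (iii), and completes the proof of Theorem~\ref{smooththm}. \qed

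\end{document}
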